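\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Var}{\mathsf{Var}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Approximating Sparse Graphs by Overlapping Communities:\\ The Full Hypercube Limit and Sharp Thresholds for All Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which sparse graphs can be imitated by placing communities at random? Petti and Vempala showed that, for each $k$, some Random Overlapping Communities (ROC) family matches the normalized closed walk counts of the hypercube up to length $k$. We show that a single family, with a continuum of community sizes, matches all lengths at once. This family is unique, and its spectrum is asymptotically Gaussian for every average degree $1\ll d\ll n$. We then determine when the extensions proposed by Petti and Vempala, namely structured communities and vertex classes, approximate the limits of \emph{all} graph sequences. Above sparsity exponent $1/2$ they do so for every $k$. At exponent $1/2$ they do so if and only if $k\le5$, and for bipartite sequences if and only if $k\le7$. The obstructions are Hamming graphs and the two middle layers of the hypercube.
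\end{abstract}

\tableofcontents

\section{Introduction}

How much of the spectrum of a large sparse graph can a simple random model reproduce? Motivated by a question of Lov\'asz about hypercubes, Petti and Vempala \cite{PV} introduced the ROC model, in which a graph is a union of small dense random graphs on random vertex sets. Their main theorem says that the hypercube limit is \emph{totally $k$-achievable}: for each $k$, some ROC family has the right numbers of closed walks up to length $k$.

That theorem leaves room in two directions. The family changes with $k$, so it does not represent the limit as a whole. Also, the hypercube is only one sequence. Petti and Vempala match every sequence for $k=4$, give a sequence that their model misses for $k=6$, and suggest that other kinds of communities, or a partition of the vertices into classes, might close the gap. This leads to the following question.
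\begin{center}
\emph{For which $k$ can overlapping communities match every convergent graph sequence?}
\end{center}
We remove the dependence on $k$ for the hypercube, and we answer this question when an arbitrarily small error is allowed.

\paragraph{Normalized closed walk counts.}
For a graph $G$ with adjacency matrix $A$, $n$ vertices and average degree $d$, let
\[
W_j(G)=\tr A^j,\qquad W_j(G,\alpha)=\frac{W_j(G)}{nd^{1+\alpha(j-2)}},\qquad \alpha\in[1/2,1].
\]
A \emph{$k$-limit at exponent $\alpha$} is the limit $(w_3,\dots,w_k)$ of $(W_3(G_i,\alpha),\dots,W_k(G_i,\alpha))$ along a sequence of graphs whose average degree tends to infinity. A \emph{limit} $(w_3,w_4,\dots)$ is defined in the same way. In \cite{PV}, $\alpha$ is the least exponent giving convergence, called the sparsity exponent. Our positive results do not need this minimality, and our counterexamples have it.

\paragraph{The model.}
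We extend the ROC model in two ways. The measure on community types may be infinite, and a community may follow any finite \emph{pattern} graph $H$, with loops allowed.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textbf{ROC$(n,d,a,\mu)$.}

\textit{Input:} $n$, $d$, an exponent $a\in[1/2,1]$, and a $\sigma$-finite measure $\mu$ on types $(H,m,q)$, where $m>0$ and $q\in(0,1]$, such that
\[
\int m^2q\,W_2(H)\,d\mu=1,\qquad \int (m\,v(H))^p\,q\,d\mu<\infty\quad\text{for all }p\ge2 .
\]
\textit{Output:} the union of the following communities on $[n]$. For each point $(H,m,q)$ of a Poisson process with intensity $nd^{1-2a}\mu$:
\begin{enumerate}
\item Independently give each vertex at most one label from $V(H)$, each label having probability $\theta=\min\{md^a/n,\,1/v(H)\}$.
\item Independently with probability $q$, join each pair of vertices whose labels are adjacent in $H$.
\end{enumerate}}}
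\medskip

Only finitely many communities contain an edge. We call $(a,\mu)$ a \emph{ROC family}. It is \emph{plain} if every pattern is a looped vertex or $K_2$, and \emph{finite} if it has finitely many types. The families of \cite{PV} with $a\ge1/2$ are the finite plain ones. There the number of communities is fixed rather than Poisson, which gives the same limits (Lemma~\ref{lem:roc}).

A family \emph{achieves} a vector $w$ if, for each coordinate $j$,
\begin{equation}\label{eq:ach}
\frac{\E W_j}{nd^{1+a(j-2)}}\to w_j
\end{equation}
whenever $d\to\infty$ and $d^j=o(nd^{1+a(j-2)})$. This is the degree range of \cite{PV}. Outside it, the top eigenvalue alone makes a non-negligible contribution. For an infinite vector we say \emph{fully achieves}.

\paragraph{General community models.}
Our impossibility results hold for a much larger class.

\begin{definition}[spread sequence, approximable vector]
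A community model is a finite measure $\Lambda$ on nonempty sets of edges of $K_n$. Its random graph is the union of the sets $C$, each taken an independent $\mathrm{Poisson}(\Lambda(C))$ number of times. Write $\lambda(F)=\Lambda\{C:C\supseteq F\}$. A sequence of models with $n\to\infty$ and expected average degree $d\to\infty$ is \emph{spread} if
\[
\lambda(F)\le n^{1-v(F)+o(1)}
\]
uniformly over the copies $F$ of each fixed graph without isolated vertices. It achieves $w$ at exponent $a$ if \eqref{eq:ach} holds along the sequence. A vector $(w_3,\dots,w_k)$ is \emph{approximable} at a given exponent if it lies in the closure of the vectors so achieved.
\end{definition}

Every ROC family with $d=n^{o(1)}$ is spread. So is every model with $n^{1+o(1)}$ expected communities, of arbitrary structure and on $n^{o(1)}$ vertices each, placed uniformly subject to prescribed vertex classes of size $n^{1-o(1)}$. This covers both extensions proposed in \cite{PV}, even with parameters that change with $d$. Some restriction is needed, since otherwise the target graph itself could serve as a community. As in \cite{PV}, walks are counted in the multigraph. For spread sequences, merging parallel edges makes no difference (Lemma~\ref{lem:count}).

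\paragraph{Previous approaches.}
By Kreweras's formula \cite{Kr}, the cycle-walk transform $w=T(c)$ of \cite{PV} is
\[
w_j=\sum_{\pi\in NC(j)}\ \prod_{B\in\pi}c_{|B|},\qquad c_1=0,\quad c_2=1,
\]
where $NC(j)$ is the set of noncrossing partitions of $[j]$. Thus the $c_j$ are free cumulants. The hypercube limit is the moment sequence of $N(0,1)$, so the positivity behind the main theorem of \cite{PV} is the free infinite divisibility of the normal law, proved by Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS}. We use their theorem as an input.\footnote{This also closes a gap in \cite{PV}, where positivity is derived from the inequalities $s_xs_y<s_as_b$ for $a<x\le y<b$. As stated, these fail for the hypercube numbers $1,1,4,27,248$, since $27^2>248$. When restricted to $a+b=x+y$ they do not force positive Hankel determinants, as $1,1,2,5,13$ shows.} Hasebe and Ueda \cite{HU} analyzed the associated free L\'evy measure.

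Unitarily invariant matrix models for freely infinitely divisible laws are due to Benaych-Georges \cite{BG05} and Cabanal-Duvillard \cite{CD}, and spectra of random regular unions of cliques are treated in \cite{DZ}. Overlapping communities of arbitrary structure were studied at bounded average degree by van der Hofstad, Komj\'athy and Vadon \cite{HKV}. We know of no earlier result on which limits the extensions of ROC can reach.

\paragraph{Notation.}
We write $v(F)$ for the number of vertices of $F$, and $d_v$ and $N(v)$ for the degree and neighborhood of $v$. Distances between vectors are in $\ell_\infty$. A model is \emph{homogeneous} if $\Lambda$ is invariant under permutations of $[n]$. Implied constants may depend on the walk length and on the ROC family.

\paragraph{Organization.}
The rest of this section states the results. Section~\ref{sec:ex} computes the limits of the two obstructions, and Section~\ref{sec:count} counts closed walks in community models. Section~\ref{sec:exact} treats exact achievability and Section~\ref{sec:all} proves the thresholds. Section~\ref{sec:disc} lists what remains open. Convergence of the spectrum is proved in Appendix~\ref{app}.

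\subsection{One family for the hypercube}

The hypercube limit has exponent $1/2$, with $w_j=(j-1)!!$ for even $j$ and $w_j=0$ for odd $j$ \cite{PV}. Let $\nu$ be the free L\'evy measure of $N(0,1)$, restricted to $(0,\infty)$. Let $\mathcal Q$ be the family with $a=1/2$, $H=K_2$, $q=1$, and $m$ governed by $\nu$. Its communities are complete bipartite graphs.

\begin{theorem}\label{thm:cube}\quad
\begin{enumerate}
\item $\mathcal Q$ fully achieves the hypercube limit. For $n=2^d$, almost surely $W_j/(nd^{j/2})\to w_j$ for all $j$.
\item No other plain family with $a=1/2$ fully achieves this limit. The measure $\nu$ is infinite, so no finite measure on plain types suffices, whatever its support.
\item If $d\to\infty$ and $d=o(n)$, the eigenvalue distribution of $A/\sqrt d$ under $\mathcal Q$ converges in probability to $N(0,1)$. This also holds after merging parallel edges.
\item For $k\ge4$, the least number of types in a plain family achieving the $k$-limit of the hypercube is $\lfloor k/4\rfloor$.
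\end{enumerate}
\end{theorem}

The passage to a single family works for every bipartite limit. Moreover, when all vertices are alike and degrees concentrate, more elaborate communities achieve no further bipartite limits.

\begin{theorem}\label{thm:char}
Let $w=T(c)$ be an infinite vector whose odd entries vanish, with $(c_3,c_4,\dots)\ne0$. At exponent $1/2$ the following are equivalent.
\begin{enumerate}
\item[(i)] Each prefix of $w$ is achieved by a finite plain family.
\item[(ii)] One plain family fully achieves $w$.
\item[(iii)] Some homogeneous spread sequence with $\Var d_v=o(d^2)$ achieves $w$.
\item[(iv)] $(1,c_3,c_4,\dots)$ is the moment sequence of a probability measure on $\mathbb R$.
\end{enumerate}
\end{theorem}

\subsection{Approximating all limits}

\begin{theorem}\label{thm:all}\quad
\begin{enumerate}
\item Let $\alpha\in(1/2,1]$. For every $k$, every $k$-limit at exponent $\alpha$ is approximable, and ROC families with one type suffice. Every nonzero limit of bipartite graphs at exponent $\alpha$ is fully achieved by a plain family.
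\item At exponent $1/2$, all $k$-limits are approximable if and only if $k\le5$. The $6$-limit of the Hamming graphs on $[9r]^r$ is at distance at least $3/400$ from every approximable vector.
\item At exponent $1/2$, all $k$-limits of bipartite graphs are approximable if and only if $k\le7$. The $8$-limit of the middle layers graphs is at distance at least $1/1000$ from every approximable vector.
\end{enumerate}
\end{theorem}

The positive halves of parts 2 and 3 use only disjoint unions of finite plain ROC graphs and one bipartite random graph with independent edges. Part 3 rests on the sharp inequality $w_6\ge w_4^2+w_4/2$, which we prove for every $6$-limit at exponent $1/2$.

\section{Two convergent sequences}\label{sec:ex}

Both limits below are known: see Hora \cite{Ho} for Hamming graphs, and Igarashi and Obata \cite{IO} for odd graphs, whose bipartite doubles are the middle layers graphs. We include the short computations.

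\begin{lemma}[Hamming limit]\label{lem:ham}
Join two words in $[9r]^r$ if they differ in exactly one position. As $r\to\infty$, these graphs converge at exponent $1/2$, with $(w_3,w_4,w_5,w_6)=(3,12,57,321)$.
\end{lemma}

\begin{proof}
The graph is the $r$th Cartesian power of $K_{9r}$ and has degree $d=r(9r-1)$. A uniformly random eigenvalue is $9rZ_r-r$, where $Z_r\sim\mathrm{Bin}(r,1/(9r))$. After division by $\sqrt d$, this converges in moments to $3Z-1/3$ with $Z\sim\mathrm{Poisson}(1/9)$. That variable has mean zero and classical cumulants $3^{j-2}$ for $j\ge2$. Its moments of orders $3$ to $6$ are $3$, $9+3$, $27+10\cdot3$ and $81+15\cdot9+10\cdot3^2+15$.
\end{proof}

\begin{lemma}[middle layers limit]\label{lem:mid}
The middle layers graph is the inclusion graph on the subsets of $[2r-1]$ of sizes $r-1$ and $r$. These bipartite graphs converge at exponent $1/2$, with $w_{2j}=j!$.
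\end{lemma}

\begin{proof}
The graph is $r$-regular. From a given vertex, $O(r^{j-1})$ closed $2j$-walks change fewer than $j$ elements. The others change $j$ elements twice each. Insertions and deletions alternate, so such a walk pairs the odd steps with the even steps. There are $j!$ pairings, and each admits $(r+O(1))^j$ choices of elements.
\end{proof}

\section{Closed walk counts of community models}\label{sec:count}

\subsection{Sorting the steps of a walk by community}

The joint cumulant of the multiplicities of a list of edges is $\lambda(F)$, where $F$ is the graph they form. Therefore
\begin{equation}\label{eq:exp}
\E W_j=\sum_{v_1,\dots,v_j}\ \sum_{\pi}\ \prod_{B\in\pi}\lambda(F_B).
\end{equation}
Here $v_1,\dots,v_j$ is a closed walk in $K_n$, $\pi$ is a partition of its steps, and $F_B$ is the graph formed by the steps in $B$.

The \emph{shape} of a term consists of $\pi$ and the pattern of equalities among the $v_i$. The number of shapes depends only on $j$. The \emph{incidence graph} of a term joins each block $B$ to the vertices of $F_B$, and it is connected. If the walk has $r$ distinct vertices, the incidence graph has $s=\sum_Bv(F_B)$ edges and cycle rank
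\[
g=s-r-|\pi|+1\ge0 .
\]
A \emph{tree term} has $g=0$. A term is \emph{closed} if the steps of each block, read in order, form a closed walk. For $\pi\in NC(j)$, let $M_\pi$ be the sum of the closed terms with partition $\pi$. Let $R_j$ be the sum of the tree terms whose partition is crossing.

\begin{lemma}\label{lem:count}\quad
\begin{enumerate}
\item Every tree term is closed. In each term of $R_j$, the closed walk of some block repeats a vertex. Moreover, $R_j=0$ for $j\le7$.
\item For a spread sequence,
\[
0\le\E W_j-\sum_{\pi\in NC(j)}M_\pi-R_j\le n^{o(1)},\qquad \Var W_j\le n^{1+o(1)},
\]
and merging parallel edges lowers $\E W_j$ by at most $n^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Between cyclically consecutive steps of a block $B$, the walk goes from one vertex of $F_B$ to a vertex of $F_B$ using only other blocks. If the incidence graph is a tree, these two vertices coincide. So the term is closed.

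Suppose that $B$ and $B'$ cross in a tree term, and let $x$ be the neighbor of $B$ on the tree path to $B'$. Two different gaps between steps of $B$ contain steps of $B'$, and both gaps must start at $x$. The closed walk of $B$ therefore visits $x$ twice. There are no loops, so $|B|\ge4$. Likewise $|B'|\ge4$, and hence $j\ge8$.

(2) The terms of one shape sum to at most $n^r\prod_Bn^{1-v(F_B)+o(1)}=n^{1-g+o(1)}$. By (1), every term outside the sums $M_\pi$ and $R_j$ has $g\ge1$. This gives the first bound.

Expand $\E W_j^2$ as in \eqref{eq:exp}, using pairs of walks. The terms in which no block meets both walks sum to $(\E W_j)^2$. The others have connected incidence graphs and sum to at most $n^{1+o(1)}$.

For a walk with edges $e_1,\dots,e_j$, the loss from merging is at most $\sum_i(A_{e_i}-1)\prod_lA_{e_l}$. The expectation of the $i$th summand is the part of the expansion of $\E A_{e_i}\prod_lA_{e_l}$ in which the extra copy of $e_i$ and step $i$ lie in different blocks. Those blocks share two vertices, so $g\ge1$.
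\end{proof}

The sums $M_\pi$ can be evaluated by peeling. A noncrossing partition has a block of consecutive steps, say $p$ of them. Summing over that block leaves the weight $\sum_C\Lambda(C)(A_C^p)_{vv}$ at its base vertex $v$, where $A_C$ is the $n\times n$ adjacency matrix of $C$. We remove the block and repeat. A singleton block gives zero.

\subsection{Walks of length at most eight}

Let $d$ be the expected average degree and $X_C=A_C/\sqrt d$. For a matrix expression $P$, put $\tau(P(X))=\frac1n\sum_C\Lambda(C)\tr P(X_C)$. Let $\delta(v),t(v),f(v)$ denote $\sum_C\Lambda(C)(X_C^p)_{vv}$ for $p=2,3,4$ respectively, and let $D=\operatorname{diag}(\delta)$. Write $\av{\cdot}$ for the average over vertices. Then $\av\delta=\tau(X^2)=1$, and Cauchy--Schwarz gives $t^2\le\delta f$ at every vertex.

\begin{lemma}\label{lem:low}
For a spread sequence, $\E W_j/(nd^{j/2})=u_j+o(1)$ for $3\le j\le6$, where
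\begin{gather*}
u_3=\tau(X^3)=\av t,\qquad u_4=\tau(X^4)+2\av{\delta^2},\qquad u_5=\tau(X^5)+5\av{\delta t},\\
u_6=\tau(X^6)+6\av{\delta f}+3\av{t^2}+2\av{\delta^3}+3\tau(XDXD).
\end{gather*}
Also $\E W_8/(nd^4)\ge u_8:=\tau(X^8)+8\av{\delta^2f}+2\av{\delta^4}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} and peel. The one-block partition gives $\tau(X^j)$. The other noncrossing partitions without singletons are the two rotations of $12|34$, the five of $12|345$, the six of $12|3456$, the three of $123|456$, the two of $12|34|56$ and the three of $14|23|56$. They give the displayed terms in this order. For $j=8$, keep only the one-block partition, the eight rotations of $12|34|5678$ and the two of $12|34|56|78$.
\end{proof}

\subsection{Homogeneous models and ROC families}

Let $\gamma_p=\frac1n\sum_C\Lambda(C)W_p(C)$, and let $\gamma_p'$ be the part contributed by closed walks that repeat a vertex. For a homogeneous model,
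\begin{equation}\label{eq:hom}
M_\pi=n\prod_{B\in\pi}\gamma_{|B|},\qquad
R_j=O\Big(n\max_{\pi,\ B\in\pi}\gamma'_{|B|}\prod_{B'\in\pi\setminus\{B\}}\gamma_{|B'|}\Big).
\end{equation}
The first formula follows by peeling. For the second, consider a block of a tree term. All $(1+o(1))n^{v(F_B)}$ injective relabelings of its closed walk have the same value of $\lambda$. Hence $\lambda(F_B)\le(1+o(1))n^{1-v(F_B)}\gamma_{|B|}$, and we may use $\gamma'_{|B|}$ if the walk repeats a vertex. Now multiply over blocks, and use $r+|\pi|-s=1$ and Lemma~\ref{lem:count}(1).

The next lemma extends the computation in \cite{PV} for finite plain families.

\begin{lemma}\label{lem:roc}
Let $(a,\mu)$ be a ROC family and put $c_j=\int(mq)^jW_j(H)\,d\mu$ for $j\ge3$. The family fully achieves $c$ if $a>1/2$, and $T(c)$ if $a=1/2$. It is spread when $d=n^{o(1)}$.
\end{lemma}

\begin{proof}
A community contains $F$ with probability at most $(v(H)\theta)^{v(F)}q$. Thus
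\begin{equation}\label{eq:lam}
\lambda(F)=O\big(nd^{1-2a}(d^a/n)^{v(F)}\big).
\end{equation}
This proves the last claim, and it gives $\gamma_p'=O(d^{1+a(p-3)})$.

Assume that $d\to\infty$ and $d^a=o(n)$. For a $p$-cycle $F$ we have $\lambda(F)=nd^{1-2a}\int(\theta q)^pW_p(H)\,d\mu$. For an edge the integrand is $\theta^2qW_2(H)$. Dominated convergence gives $\gamma_p=(c_p+o(1))d^{1+a(p-2)}$ for $p\ge2$, with $c_2=1$. By \eqref{eq:hom},
\begin{equation}\label{eq:main}
\frac{M_\pi}{nd^{1+a(j-2)}}=d^{(|\pi|-1)(1-2a)}\Big(\prod_{B\in\pi}c_{|B|}+o(1)\Big),\qquad
\frac{R_j}{nd^{1+a(j-2)}}=O(d^{-a}).
\end{equation}
The remaining terms of \eqref{eq:exp} have $g\ge1$. By \eqref{eq:lam}, each such shape contributes
\[
O\big(n^{1-g}d^{(1-2a)|\pi|+as}\big)=O\big(d^{(1-a)|\pi|+ar}(d^a/n)^{g-1}\big)=O(d^j).
\]
In the range of \eqref{eq:ach} we have $d^a=o(n)$, and $O(d^j)$ is negligible.
\end{proof}

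\section{Exactly achievable limits}\label{sec:exact}

\subsection{From a moment sequence to a family}

\begin{lemma}\label{lem:real}
Let $\rho$ be a symmetric probability measure with all moments and $\rho(\{0\})<1$. For any $a\in[1/2,1]$, some family with pattern $K_2$ has $c_j=\int x^{j-2}d\rho$ for all $j\ge3$. For each $p\ge1$, some such family with at most $p$ types satisfies these equations for $3\le j\le4p+3$.
\end{lemma}

\begin{proof}
Recall that $W_j(K_2)$ is $2$ for even $j$ and $0$ for odd $j$. Put $q=1-\rho(\{0\})$, and let $\mu$ be the image of $x^{-2}\rho(dx)$ on $(0,\infty)$ under $m=x/q$. Then $2\int m^2q\,d\mu=1$, and $c_j=2\int_0^\infty x^{j-2}d\rho$ for even $j\ge4$. This proves the first claim. It also proves the second if $\mu$ has at most $p$ types.

Otherwise let $\sigma$ be the image of $x^2\rho(dx)$ under $y=x^2$. Gaussian quadrature gives nodes $y_1,\dots,y_p>0$ and weights $b_l>0$ that integrate polynomials of degree at most $2p-1$ exactly against $\sigma$. The polynomial
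\[
P(y)=\frac1y\Big(1-\prod_l(1-y/y_l)^2\Big)
\]
has degree $2p-1$. It is at most $1/y$ on $(0,\infty)$, with equality at the nodes. Hence
\[
q:=\sum_l\frac{b_l}{y_l}=\int P\,d\sigma\le\int\frac{d\sigma}y\le1 .
\]
Give the type $(K_2,\sqrt{y_l}/q,q)$ mass $b_l/(2y_l^2)$. Then $2\int m^2q\,d\mu=1$, and $c_{2i+4}=\sum_lb_ly_l^i=\int x^{2i+2}d\rho$ for $0\le i\le2p-1$.
\end{proof}

Conversely, every family has a probability measure $\rho_\mu$ with $c_j=\int x^{j-2}d\rho_\mu$. To construct it, put mass $x^2$ at each eigenvalue $x$ of $mqA_H$ and integrate over $\mu$. Then place the missing mass, $\int m^2q(1-q)W_2(H)\,d\mu$, at zero.

\begin{proof}(of Theorem~\ref{thm:char})
By Hamburger's theorem, (iv) says that all Hankel matrices of the sequence are positive semidefinite. This is a closed condition on each prefix. So (i) implies (iv), by Lemma~\ref{lem:roc} and the measures $\rho_\mu$.

The odd entries of $c$ vanish because those of $w$ do. The measure in (iv) can therefore be taken symmetric, and Lemmas~\ref{lem:real} and~\ref{lem:roc} give (i) and (ii). Taking $d=n^{o(1)}$ shows that (ii) implies (iii), since \eqref{eq:lam} gives $\Var d_v=\sum_{u,u'}\lambda(\{vu,vu'\})=O(d^{3/2})$.

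Assume (iii) and put $\hat c_p=\gamma_p/d^{p/2}=\tau(X^p)$. Each $\hat c_p$ is bounded, because $n\gamma_p\le\E W_p$. Also
\[
\eta:=\frac1n\sum_C\Lambda(C)\sum_v(X_C^2)_{vv}^2=\frac{\Var d_v}{d^2}\to0 .
\]
A closed $p$-walk that repeats a vertex $v$ splits there into closed walks of lengths $l,l'\ge2$, with $l+l'=p$. Cauchy--Schwarz and H\"older's inequality for the spectral measure of $X=X_C$ at $v$ give
\[
(X^l)_{vv}(X^{l'})_{vv}\le(X^2)_{vv}\big[(X^{2l-2})_{vv}(X^{2l'-2})_{vv}\big]^{1/2}\le(X^2)_{vv}\,(X^{2p-4})_{vv}^{1/2}.
\]
Summing and using Cauchy--Schwarz again, $\gamma'_p/d^{p/2}\le p^2(\eta\,\hat c_{2p-4})^{1/2}\to0$ for $p\ge4$. For $p\le3$ we have $\gamma_p'=0$. By \eqref{eq:hom} and Lemma~\ref{lem:count}, $T(\hat c)\to w$. The map $T$ is triangular with polynomial inverse, so $\hat c\to c$. Finally, $(1,\hat c_3,\hat c_4,\dots)$ is the moment sequence of the measure with mass $\Lambda(C)x^2/n$ at each eigenvalue $x$ of each $X_C$. This gives (iv).
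\end{proof}

\subsection{The hypercube}

The following statement is the main theorem of \cite{BBLS}, written using the free L\'evy--Khintchine formula \cite[Theorem 5.10]{BV} and its expansion in free cumulants \cite{BG06}.

\begin{lemma}[from \cite{BBLS}]\label{lem:bbls}
Let $T(c)$ be the moment sequence of $N(0,1)$, and let $\mathcal G$ be its Cauchy transform. There is a symmetric probability measure $\rho$ such that $c_j=\int x^{j-2}d\rho$ for all $j\ge2$, and
\[
z=\frac1{\mathcal G(z)}+\int\frac{\mathcal G(z)}{1-x\mathcal G(z)}\,\rho(dx)\qquad(\operatorname{Im}z>0).
\]
The free L\'evy measure of $N(0,1)$ is $x^{-2}\rho(dx)$ on $\mathbb R\setminus\{0\}$.
\end{lemma}

We need two properties of $\rho$. Much finer information, including the asymptotics of its density, is in \cite{HU}.

\begin{lemma}\label{lem:mills}
We have $\rho(\{0\})=0$ and $\int x^{-2}d\rho=\infty$. In particular, $\rho$ has infinite support.
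\end{lemma}

\begin{proof}
For $y>0$ we have $\mathcal G(iy)=-i\psi(y)$, where $\psi(y)=e^{y^2/2}\int_y^\infty e^{-x^2/2}dx$. Lemma~\ref{lem:bbls} gives
\[
\int\frac{\rho(dx)}{1+\psi(y)^2x^2}=\frac{1-y\psi(y)}{\psi(y)^2}.
\]
Both sides are real analytic, so the identity holds for all real $y$. As $y\to-\infty$, $\psi(y)\sim\sqrt{2\pi}\,e^{y^2/2}$. The right side then tends to zero, so $\rho(\{0\})=0$. Multiplying the identity by $\psi(y)^2$ gives $\int x^{-2}d\rho\ge1-y\psi(y)\to\infty$.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:cube})
(1) Since $\rho(\{0\})=0$, the first construction in Lemma~\ref{lem:real} is $\mathcal Q$. It fully achieves $T(c)$ by Lemma~\ref{lem:roc}. For $n=2^d$, Lemma~\ref{lem:count} bounds the variance of $W_j/(nd^{j/2})$ by $2^{-d+o(d)}$. Chebyshev's inequality and the Borel--Cantelli lemma give almost sure convergence.

(2) Suppose that a plain family $(1/2,\mu)$ fully achieves the limit. Then $\rho_\mu$ and $\rho$ have the same moments. Since $0\le c_j\le w_j$, Carleman's condition holds, so $\rho_\mu=\rho$. The equation $c_3=0$ excludes the looped pattern, and $\rho_\mu(\{0\})=0$ forces $q=1$ almost everywhere. Hence $m^2\mu(dm)=\rho(dm)$ on $(0,\infty)$, and the family is $\mathcal Q$. Its mass is infinite by Lemma~\ref{lem:mills}.

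(3) See Appendix~\ref{app}.

(4) Let $p=\lfloor k/4\rfloor$. By Lemma~\ref{lem:real}, $p$ types suffice. The matrix $(c_{4+2i+2l})_{0\le i,l<p}$ is determined by the $k$-limit, and it is positive definite because $\rho$ has infinite support. Each plain type contributes a matrix of rank one to it, so $p$ types are necessary.
\end{proof}

\section{Approximable limits}\label{sec:all}

We first prove two inequalities that hold for community models but fail for graphs. We then prove inequalities for graphs which show that no obstruction occurs earlier.

\subsection{Inequalities for community models}

\begin{lemma}\label{lem:obs}
Let $(w_3,\dots,w_k)$ be approximable at exponent $1/2$.
\begin{enumerate}
\item If $k\ge6$, then for all real $b,b_1,b_0$,
\[
Q(w):=w_6-2bw_5+(b^2+2b_1)w_4-2(b_0+bb_1)w_3+b_1^2+2bb_0+b_0^2\ \ge\ (b-2w_3)^2 .
\]
\item If $k\ge8$, then $w_4\ge2$ and $w_6-5\le5\sqrt{(w_4-2)\,w_8}$.
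\end{enumerate}
\end{lemma}

The quantity $Q(w)$ is the mean square of $x^3-bx^2+b_1x-b_0$ over the normalized spectrum. The identity below splits it by level in a full Fock space over the diagonal matrices, a construction from operator-valued free probability \cite{Sp}. It can be checked without that theory.

\begin{proof}
Both conditions are closed, so it suffices to prove them for the numbers $u_j$ of Lemma~\ref{lem:low}.

(1) Put $Y=X^3-bX^2+b_1X+DX+XD$, a symmetric matrix. We claim that
\begin{equation}\label{eq:sos}
Q(u)=\tau(XDXD)+\tau(Y^2)+\av{(t-b\delta-b_0)^2}+2\av{\delta f-t^2}+\av{(2t-b\delta)^2}.
\end{equation}
Indeed, cyclicity of the trace gives
\begin{align*}
\tau(Y^2)={}&\tau(X^6)-2b\,\tau(X^5)+(b^2+2b_1)\tau(X^4)-2bb_1u_3+b_1^2\\
&+4\av{\delta f}-4b\av{\delta t}+4b_1\av{\delta^2}+2\tau(XDXD)+2\av{\delta^3}.
\end{align*}
The last three terms of \eqref{eq:sos} sum to
\[
2\av{\delta f}+3\av{t^2}-6b\av{\delta t}+2b^2\av{\delta^2}-2b_0u_3+2bb_0+b_0^2 .
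\]
Adding these and comparing with Lemma~\ref{lem:low} proves \eqref{eq:sos}. Every term on its right side is nonnegative. The last is at least $\av{2t-b\delta}^2=(2u_3-b)^2$.

(2) Let $x=\tau(X^4)=\av f$ and $y=\av{(\delta-1)^2}$, so that $u_4-2=x+2y\ge0$. We have $t^2\le\delta f$ and $\tau(XDXD)\le\tau(X^2D^2)=\av{\delta^3}$. Therefore
\[
u_6-5\le\tau(X^6)+9\av{\delta f}+5\av{(\delta-1)(\delta^2+\delta)} .
\]
Since $\av\delta=1$, we have $\av{\delta^2}\le\av{\delta^4}$, and hence $\av{(\delta^2+\delta)^2}\le4\av{\delta^4}$. Apply Cauchy--Schwarz to each term and then to their sum:
\begin{align*}
u_6-5&\le\sqrt{x\,\tau(X^8)}+9\sqrt{x\av{\delta^2f}}+10\sqrt{y\av{\delta^4}}\\
&\le\sqrt{x+\tfrac{81}8x+50y}\ \sqrt{u_8}\ \le\ 5\sqrt{(u_4-2)\,u_8}.\qedhere
\end{align*}
\end{proof}

\subsection{Inequalities for all graphs}

In this subsection $G$ is a simple graph with $n$ vertices and average degree $d>0$. We write $W_j=W_j(G)$ and $\Delta_v=(A^3)_{vv}$. Isolated vertices contribute zero to the sums below.

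\begin{lemma}\label{lem:45}
\begin{align*}
W_4&\ge\sum_v\Big(\frac{\Delta_v^2}{d_v}+2d_v^2\Big)-W_3-W_2,\\
W_5&\ge\sum_v\Big(\frac{\Delta_v^3}{d_v^2}+5\Delta_vd_v\Big)-3W_4-5W_3 .
\end{align*}
\end{lemma}

\begin{proof}
A closed walk of length $4$ or $5$ repeats a vertex exactly when $v_i=v_{i+2}$ for some $i$. Inclusion--exclusion gives $2\sum_vd_v^2-W_2$ such walks of length $4$. At length $5$, two of the five conditions can hold together only for consecutive $i$, so there are $5\sum_v\Delta_vd_v-5W_3$ such walks.

It remains to count the walks that repeat no vertex. The graph induced on $N(v)$ has $d_v$ vertices and degree sum $\Delta_v$. By the Blakley--Roy inequality \cite{BR}, it has at least $\Delta_v^l/d_v^{l-1}$ walks with $l$ edges. Each of them that is a path extends through $v$ to a closed $(l+2)$-walk that starts at $v$ and repeats no vertex. For $l=2$, the number of non-paths, summed over $v$, is $W_3$. For $l=3$, a non-path $(x_1,x_2,x_3,x_4)$ has $x_1=x_3$, $x_2=x_4$ or $x_1=x_4$. In each case it is determined by one of the closed $4$-walks $(v,x_2,x_3,x_4)$ and $(v,x_1,x_2,x_3)$. So there are at most $3W_4$ non-paths.
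\end{proof}

\begin{lemma}\label{lem:6}
\[
W_6\ge\frac{W_4^2}{W_2}+\Big(\frac d2-1\Big)W_4-\sqrt{W_4W_6}.
\]
Consequently, every $6$-limit at exponent $1/2$ satisfies $w_6\ge w_4^2+w_4/2$.
\end{lemma}

\begin{proof}
Put $S_{uv}=(A^3)_{uv}$, $y_{uv}=(A^2)_{uv}$ and $S=W_4/W_2$. All sums below are over ordered pairs, and $S$ is the average of $S_{uv}$ over the edges. Expanding $\|A^3-SA\|_F^2$ gives
\begin{equation}\label{eq:split}
W_6-\frac{W_4^2}{W_2}=\sum_{u\sim v}(S_{uv}-S)^2+\sum_{u\not\sim v}S_{uv}^2 .
\end{equation}
For an edge $uv$, put $h_{uv}=d_ud_v/(d_u+d_v)\le\min(d_u,d_v)$.

\medskip\noindent
\underline{Claim 1:} $\displaystyle\sum_{u\not\sim v}S_{uv}^2\ge\sum_{u\sim v}h_{uv}S_{uv}-W_4-\sqrt{W_4W_6}$.

The left side counts ordered pairs of $3$-walks with the same nonadjacent ends. There are $\sum_{u\sim v}d_ud_v-W_4$ pairs of identical walks.

Let $\mathcal C$ be the set of closed walks $(x_1,x_2,x_3,x_4)$ with distinct vertices. Such a walk, together with $u\in N(x_1)\setminus N(x_3)$, gives the pair $(u,x_1,x_2,x_3)$, $(u,x_1,x_4,x_3)$. These two walks differ only in the third vertex. Reversing both gives a pair that differs only in the second vertex. By rotational symmetry of $\mathcal C$, the number of pairs obtained in these two ways is
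\[
\sum_{\mathcal C}\big[(d_{x_1}-y_{x_1x_3})+(d_{x_2}-y_{x_2x_4})\big]\ge\sum_{\mathcal C}\big[h_{x_1x_2}-\sqrt{y_{x_1x_3}y_{x_2x_4}}\,\big].
\]
For the inequality, note that both differences on the left are nonnegative, and keep the one with the smaller $y$.

If $z$ is a common neighbor of $x_1,x_3$ and $z'$ is one of $x_2,x_4$, then $(x_1,z,x_3,x_2,z',x_4)$ is a closed $6$-walk. Thus $\sum_{\mathcal C}y_{x_1x_3}y_{x_2x_4}\le W_6$. By Cauchy--Schwarz, the square roots sum to at most $\sqrt{W_4W_6}$.

Exactly $S_{uv}-d_u-d_v+1$ members of $\mathcal C$ start with the edge $uv$. Since
\[
d_ud_v+h_{uv}(S_{uv}-d_u-d_v+1)\ge h_{uv}S_{uv},
\]
the claim follows.

\medskip\noindent
\underline{Claim 2:} $\displaystyle\sum_{u\sim v}\big[(S_{uv}-S)^2+h_{uv}S_{uv}\big]\ge\frac d2W_4$.

Let $e$ be a uniformly random ordered edge and put $V=\Var\sqrt{S_e}$. Since $1/h_{uv}=1/d_u+1/d_v$, we have $\E h_e^{-1}\le2/d$. Cauchy--Schwarz gives
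\[
\E h_eS_e\ge\frac d2\big(\E\sqrt{S_e}\big)^2=\frac d2(S-V).
\]
Also $S\ge\sum_vd_v^2/(nd)\ge d$, so $\E(S_e-S)^2\ge S\,\E(\sqrt{S_e}-\sqrt S)^2\ge dV$. Add the two bounds and multiply by $W_2$.

\medskip
The two claims and \eqref{eq:split} prove the inequality. For the statement about limits, divide by $nd^3$.
\end{proof}

\subsection{The thresholds}

\begin{proof}(of Theorem~\ref{thm:all})

\textbf{Exponent above $1/2$.}
Let $G_i$ have average degree $d_i$. Take the family with $a=\alpha$ and the single type $(G_i,d_i^{-\alpha},1)$, of mass $d_i^{2\alpha}/W_2(G_i)$. By Lemma~\ref{lem:roc}, it fully achieves the vector with entries
\[
c_j=d_i^{-\alpha(j-2)}\,W_j(G_i)/W_2(G_i)=W_j(G_i,\alpha).
\]
These vectors converge to the given $k$-limit. They are also moment sequences of the measures $\rho_\mu$. Hence, for a limit $w$, Hamburger's theorem shows that $(1,w_3,w_4,\dots)$ is a moment sequence. If the graphs are bipartite and $w\ne0$, we can symmetrize the measure and apply Lemmas~\ref{lem:real} and~\ref{lem:roc}.

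\medskip
\textbf{Failure for $k\ge6$.}
With $(b,b_1,b_0)=(9,15,-6)$, Lemma~\ref{lem:obs}(1) reads
\[
w_6-18w_5+111w_4-258w_3+153\ge(9-2w_3)^2 .
\]
At the vector $(3,12,57,321)$ of Lemma~\ref{lem:ham}, the left side is $6$ and the right side is $9$. An approximable vector within distance $\ve$ therefore requires $6+388\ve\ge9-12\ve$, that is, $\ve\ge3/400$.

\medskip
\textbf{Failure for bipartite graphs and $k\ge8$.}
Lemma~\ref{lem:mid} gives $(w_4,w_6,w_8)=(2,6,24)$. By Lemma~\ref{lem:obs}(2), an approximable vector within distance $\ve$ requires $1-\ve\le5\sqrt{\ve(24+\ve)}$. This is false for $\ve\le1/1000$.

\medskip
\textbf{Disjoint unions.}
The remaining constructions use $d=n^{o(1)}$ and the following observation. Split the vertices into finitely many classes of proportions $p_i$. On class $i$, place a spread model of degree $\delta_id$ that achieves $w^{(i)}$, where $\sum_ip_i\delta_i=1$. The union is spread and achieves
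\begin{equation}\label{eq:mix}
w_j=\sum_ip_i\,\delta_i^{j/2}\,w_j^{(i)} .
\end{equation}
By Lemma~\ref{lem:roc}, the plain families with one type and $q=1$ achieve
\begin{align*}
\text{cliques: }&(m,\ m^2+2,\ m^3+5m,\ \dots),\\
\text{complete bipartite graphs: }&(0,\ m^2+2,\ 0,\ m^4+6m^2+5,\ 0,\ \dots).
\end{align*}
Fix $y\ge0$, add a class with $\delta_i=1$ to a given model, and let $m\to\infty$. For $k=5$, a bipartite class of proportion $y/m^2$ raises $w_4$ by $y$, and a clique class of proportion $y/m^3$ raises $w_5$ by $y$. For $k=7$, a bipartite class of proportion $y/m^4$ raises $w_6$ by $y$. In each case the other coordinates up to $k$ are unchanged in the limit. So these increases preserve approximability.

\medskip
\textbf{Success for $k\le5$.}
Let $G$ be a graph of the sequence, with $N$ vertices and average degree $\bar d$. Put $\delta_v=d_v/\bar d$ and $t_v=\Delta_v/\bar d^{3/2}$. For each vertex $v$ of $G$, make a class of proportion $1/N$ and relative degree $\delta_v$, with cliques of parameter $m=t_v/\delta_v^{3/2}$. If $\delta_v=0$, leave the class without edges. If only $t_v=0$, let $m\to0$. By \eqref{eq:mix}, the vector
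\[
z(G)=\frac1N\sum_v\Big(t_v,\ \frac{t_v^2}{\delta_v}+2\delta_v^2,\ \frac{t_v^3}{\delta_v^2}+5t_v\delta_v\Big)
\]
is approximable. Its first entry is $W_3(G,1/2)$. By Lemma~\ref{lem:45}, its other entries are at most $W_4(G,1/2)+o(1)$ and $W_5(G,1/2)+o(1)$ along the sequence. A subsequence of the $z(G)$ therefore converges to an approximable vector $(w_3,z_4,z_5)$ with $z_4\le w_4$ and $z_5\le w_5$. Raising the last two coordinates gives $w$. For $k=3,4$, use the same argument and ignore the later coordinates.

\medskip
\textbf{Success for bipartite graphs and $k=6,7$.}
Here it suffices to approximate $(0,w_4,0,w_6,0)$. Lemma~\ref{lem:45} gives $w_4\ge2$, so there are $\delta_1,\delta_2>0$ with $\delta_1+\delta_2=w_4$ and $\delta_1\delta_2=w_4/2$. Take two classes of proportions $1/(2\delta_1)$ and $1/(2\delta_2)$, which sum to one. Make each edge between them a community of intensity $w_4d/n$. This model is spread and bipartite, and class $i$ has expected degree $(1+o(1))\delta_id$. By Lemma~\ref{lem:low}, its fourth and sixth coordinates are
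\[
\delta_1+\delta_2=w_4\qquad\text{and}\qquad\delta_1^2+\delta_2^2+3\delta_1\delta_2=w_4^2+w_4/2 .
\]
By Lemma~\ref{lem:6}, the latter is at most $w_6$, so we can raise it to $w_6$.
\end{proof}

By Lemma~\ref{lem:count}(2), simple graphs sampled from the last model attain $w_6=w_4^2+w_4/2$. The limiting inequality in Lemma~\ref{lem:6} is therefore sharp for every $w_4\ge2$.

\section{Discussion}\label{sec:disc}

\subsection{Limitations}

\paragraph{Exact achievability.}
For ROC families, the error in Theorem~\ref{thm:all}(1) cannot always be removed. Some Erd\H{o}s--R\'enyi sequences have the $k$-limit $(0,\dots,0,1)$ with $k\ge5$ and exponent above $1/2$ \cite{PV}, whereas every ROC family has $c_4>0$.

\paragraph{Size of the patterns.}
The proof of Theorem~\ref{thm:all}(1) uses a member of the sequence as the pattern. For fixed $k$, $B$ and $\ve$, total boundedness gives a finite list of types that approximates every $k$-limit in $[0,B]^{k-2}$ within $\ve$, for all $\alpha>1/2$. As with Alon's compactness argument for bounded-degree graphs (see \cite{Lo}), this gives no explicit bound on their size.

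\subsection{Open questions}

\begin{enumerate}
\item Is there a computable bound on the pattern size in terms of $k$, $B$ and $\ve$?
\item Which vectors $(w_3,\dots,w_6)$ are approximable at exponent $1/2$? Lemma~\ref{lem:obs} gives only a necessary condition.
\item Is there a succinct random model that approximates every limit at exponent $1/2$? By Theorem~\ref{thm:all}, it cannot be built from independent, spread communities.
\end{enumerate}

\appendix

\section{The spectrum of the hypercube family}\label{app}

When $d\ge n^{\ve}$, the top eigenvalue makes the high normalized moments diverge. We remove its effect by centering each community.

\begin{proof}(of Theorem~\ref{thm:cube}(3))
For each point of the Poisson process, let $\chi,\chi'$ be the indicator vectors of the two sides of its community. Put $\xi=\chi-\theta\one$ and $\xi'=\chi'-\theta\one$. Summing over all points, we have
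\[
A=\sum\big(\chi{\chi'}^{\top}+\chi'\chi^{\top}\big),\qquad\text{and we define}\qquad
\tilde A=\sum\big(\xi{\xi'}^{\top}+\xi'\xi^{\top}\big).
\]
Each entry of a summand is bounded and has expected absolute value $O(\theta^2)$. Also
\[
n\int\theta^p\,d\nu=O\big(n(\sqrt d/n)^p\big)\qquad(p\ge2).
\]
Hence the sums converge absolutely almost surely, and their entries have all moments. The difference $A-\tilde A$ has the form $u\one^\top+\one u^\top$, so its rank is at most two. By interlacing, it suffices to find the limiting spectrum of $\tilde A/\sqrt d$.

Expand $\E\tr\tilde A^j$ in cumulants as in \eqref{eq:exp}, now allowing loops. The factor of a block $B$ is
\[
\tilde\lambda_B=n\int\E\prod_{i\in B}\big(\xi_{v_i}\xi'_{v_{i+1}}+\xi'_{v_i}\xi_{v_{i+1}}\big)\,d\nu .
\]
Labels at distinct vertices are independent. After multiplying out, each vertex $v$ of $F_B$ contributes $\E\xi_v^l(\xi'_v)^{l'}$, where $l+l'$ is the number of ends of steps of $B$ at $v$. This is zero if $l+l'=1$. If $l+l'\ge2$, it equals $\E\chi_v^l(\chi'_v)^{l'}+O(\theta^2)$.

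So a term can be nonzero only if every edge of its incidence graph accounts for at least two of the $2j$ ends of steps. In that case $s\le j$, and
\[
\tilde\lambda_B=\lambda(F_B)+O\big(n(\sqrt d/n)^{v(F_B)+1}\big),
\]
where $\lambda(F_B)=0$ if $F_B$ has a loop. Every closed term satisfies this condition on ends.

By \eqref{eq:lam}, a shape satisfying the condition contributes $O(n^{1-g}d^{j/2})$, whether we use $\lambda$ or $\tilde\lambda$. Such shapes are negligible when $g\ge1$. When $g=0$, replacing $\tilde\lambda$ by $\lambda$ changes the contribution by $O(nd^{j/2}\cdot\sqrt d/n)$. Therefore
\[
\E\tr\tilde A^j=\sum_{\pi\in NC(j)}M_\pi+R_j+o(nd^{j/2})=(w_j+o(1))\,nd^{j/2},
\]
with $w_1=0$ and $w_2=1$. The last step uses \eqref{eq:main}, which required only $d\to\infty$ and $\sqrt d=o(n)$.

For pairs of walks with a connected incidence graph, the same bound gives $\Var\tr\tilde A^j=O(nd^j)$. Thus every moment of the eigenvalue distribution of $\tilde A/\sqrt d$ converges in probability to that of $N(0,1)$. The normal law is determined by its moments, so weak convergence in probability follows.

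Finally, let $A_0$ be the adjacency matrix after merging parallel edges. Each $A_{uv}$ is Poisson with mean at most $d/n$. Hence
\[
\E\|A-A_0\|_F^2\le\sum_{u,v}\E A_{uv}(A_{uv}-1)\le d^2=o(nd).
\]
By the Hoffman--Wielandt inequality, $A_0/\sqrt d$ has the same limiting spectrum.
\end{proof}

\end{document}
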